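\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Rationality of Zeta Functions of Curves by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Litt's theorem that a smooth, projective, geometrically connected curve over an arbitrary field has rational motivic zeta function. Computing the classes of two varieties in two ways each shows that the obstruction to a linear recurrence is killed by both $\LL^r$ and $\LL^r-1$ for some $r$, and so vanishes. The proof uses Riemann--Roch in families, and needs no Picard scheme, Brauer group or twisted sheaves.
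\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. By a \emph{variety} we mean a separated $k$-scheme of finite type. The Grothendieck ring $K_0(\Var_k)$ has a generator $[X]$ for each isomorphism class of varieties, a relation $[X]=[Y]+[X\setminus Y]$ for each closed subscheme $Y\subset X$, and product $[X][X']=[X\times X']$. We write $\LL=[\mathbb{A}^1]$. If $X\to T$ is a Zariski-locally trivial bundle with fiber $F$, then stratifying $T$ gives $[X]=[F][T]$.

\begin{defn}[{\cite[1.3]{kapranov}}]
The \emph{motivic zeta function} of a quasi-projective variety $X$ is the power series
$$Z_X(t)=\sum_{m\geq 0}[\Sym^m(X)]\,t^m\in K_0(\Var_k)[[t]].$$
\end{defn}

Throughout, $C$ is a smooth, projective, geometrically connected curve of genus $g$ over $k$. When $C$ has a rational point, Kapranov \cite[1.1.9]{kapranov} proves that $(1-t)(1-\LL t)Z_C(t)$ is a polynomial. His argument rests on the Abel--Jacobi map $\Sym^m(C)\to\Pic^m(C)$, which is then a Zariski-locally trivial $\PP^{m-g}$-bundle for large $m$. Without a rational point, local triviality can fail.

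\begin{exam}\label{conic}
Let $Q$ be a smooth conic over $\mathbb{R}$ with no real points. For odd $m$, the Abel--Jacobi map $\Sym^m(Q)\to \Pic^m(Q)=\Spec(\mathbb{R})$ has no section, since every divisor on $Q$ has even degree.
\end{exam}

Litt \cite[Theorem 10]{litt} proves that $Z_C(t)$ is nevertheless rational: there is a $p(t)\in 1+tK_0(\Var_k)[t]$ for which $p(t)Z_C(t)$ is a polynomial with constant term $1$. He regards $\Sym^m(C)$ as a Severi--Brauer scheme over $\Pic^m(C)$, and decomposes the classes of such schemes using twisted sheaves, the Artin--Wedderburn theorem and Noetherian induction. This yields $p(t)=(1-t^n)(1-\LL^nt^n)$, where $n>0$ is the degree of an effective divisor on $C$.

The purpose of this note is to give a more elementary proof. Let $d$ be the \emph{index} of $C$, that is, the positive integer such that the degrees of line bundles on $C$ form the group $d\mathbb{Z}$. We prove Litt's theorem in the following form, whose denominator divides the one above.

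\begin{thm}\label{main}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ and index $d$ over any field $k$. Then
$$(1-t^d)(1-\LL^dt^d)\,Z_C(t)\in K_0(\Var_k)[[t]]$$
is a polynomial with constant term $1$ and degree at most $2g-2+2d$.
\end{thm}

The idea is to compare symmetric powers with one another directly. A symmetric power always carries a universal line bundle, so a variety parametrizing suitable \emph{pairs} of sections is Zariski-locally trivial over each of two symmetric powers. One such variety proves the required recurrence after multiplication by $\LL^r-1$, and a second proves it after multiplication by $\LL^r$, for the same $r$. Factors cannot in general be cancelled in $K_0(\Var_k)$; for instance, $\LL$ is a zero divisor when $k=\mathbb{C}$ \cite{borisov}. Here no cancellation is needed, as we may subtract one identity from the other.

\begin{rem}
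Several ingredients have earlier sources. The use of the embedding $E\mapsto E+D$ of one symmetric power in another to find a recurrence comes from \cite[\S4]{litt}. Lemma \ref{first} is a version of the familiar observation that a product of two Severi--Brauer varieties with the same Brauer class is a projective bundle over either factor; see for example \cite[\S4.1]{shein} and \cite[\S1.1]{lss}. Double counting produces classes killed by polynomials in $\LL$ in \cite{borisov} and \cite{ks}. Prescribing a section along a divisor, so that linear systems become affine spaces as in Lemma \ref{second}, is a standard device in the theory of generalized Jacobians \cite[Chapter V]{serre} and in geometric class field theory \cite{guignard}. What we add is that the two counts together give the recurrence in $K_0(\Var_k)$ itself. Litt's description of the class of a general Severi--Brauer scheme \cite[Theorem 9]{litt} is neither used nor reproved.
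\end{rem}

\section{Families of Divisors}

We recall the two textbook facts on which the proof depends. For a variety $T$, let $\pi:C\times T\to T$ be the projection. A line bundle on $C\times T$ has \emph{degree $m$} if it has degree $m$ on each fiber of $\pi$. A section of a line bundle on $C\times T$, or on $D\times T$ for a divisor $D\subset C$, is \emph{fiberwise nonzero} if there is no point of $T$ over which it vanishes identically. We use the same symbol for a line bundle or divisor on $C$ and its pullback to $C\times T$. Put $S_m=\Sym^m(C)$, with $S_m=\emptyset$ for $m<0$.

\begin{prop}[{\cite[\S3, especially Theorem 3.13]{milne}}]\label{universal}
There is a line bundle $\cU_m$ of degree $m$ on $C\times S_m$, with a fiberwise nonzero section $u_m$, having the following property. If $\cL$ is a line bundle of degree $m$ on $C\times T$ and $s$ is a fiberwise nonzero section of $\cL$, then there are a unique morphism $T\to S_m$ and a unique isomorphism of $(\cL,s)$ with the pullback of $(\cU_m,u_m)$.
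\end{prop}

This is the usual statement that $S_m$ represents relative effective Cartier divisors of degree $m$, and it requires no rational point. Indeed, the fibers of $\pi$ are integral, so $s$ cuts out such a divisor exactly when it is fiberwise nonzero. The isomorphism is unique because $s$ is then a non-zero-divisor.

\begin{prop}[Riemann--Roch and base change, {\cite[\S5]{mumford}}]\label{rr}
Let $\cN$ be a line bundle of degree $m>2g-2$ on $C\times T$. Then $R^1\pi_*\cN=0$, and $\pi_*\cN$ is a vector bundle of rank $m-g+1$ whose formation commutes with base change. Thus its total space represents the functor $T'\mapsto H^0(C\times T',\cN_{T'})$ on varieties over $T$.
\end{prop}

\section{Pairs of Sections}

Write
$$x_m=[S_m],\qquad\text{and}\qquad q_m=\LL^{m-g+1}\quad\text{for } m>2g-2.$$
In this section we fix integers $a,b>2g-2$ with $a\equiv b \pmod d$, and a line bundle $\cM$ on $C$ of degree $b-a$.

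\begin{lem}\label{first}
We have $(q_b-1)\,x_a=(q_a-1)\,x_b$.
\end{lem}

\begin{proof}
For a variety $T$, let $X(T)$ be the set of isomorphism classes of triples $(\cL,s,s')$, where $\cL$ is a line bundle of degree $a$ on $C\times T$, and $s$, $s'$ are fiberwise nonzero sections of $\cL$, $\cL\otimes\cM$ respectively.

By Proposition \ref{universal}, such a class amounts to a morphism $T\to S_a$ together with a fiberwise nonzero section of the pullback of $\cU_a\otimes\cM$. By Proposition \ref{rr}, the functor $X$ is therefore represented by the complement of the zero section in the vector bundle $\pi_*(\cU_a\otimes \cM)$ on $S_a$. This bundle has rank $b-g+1$, so $[X]=(q_b-1)x_a$.

The rule $(\cL,s,s')\mapsto(\cL\otimes\cM,s',s)$ identifies $X$ with the functor defined in the same way from $(b,a,\cM^{-1})$ in place of $(a,b,\cM)$. Hence also $[X]=(q_a-1)x_b$.
\end{proof}

For the second count, we require the two sections to agree along a divisor.

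\begin{lem}\label{second}
If $C$ has an effective divisor $D$ of degree $n>0$, then
$$q_b\,(x_{a+n}-x_a)=q_a\,(x_{b+n}-x_b).$$
\end{lem}

\begin{proof}
We write $|_D$ for restriction from $C\times T$ to $D\times T$. As $D\times T\to T$ is finite and free of degree $n$, a line bundle on $D\times T$ pushes forward to a vector bundle of rank $n$ on $T$, compatibly with base change. In particular, $u_{m+n}|_D$ is a section of a vector bundle on $S_{m+n}$. Its zero scheme parametrizes the pairs $(\cL,s)$ for which $s$ is a section of $\cL(-D)\subset\cL$, and so is isomorphic to $S_m$. The open complement $W_m\subset S_{m+n}$ parametrizes the pairs for which $s|_D$ is fiberwise nonzero, and
$$[W_m]=x_{m+n}-x_m.$$

Since $D$ is finite, we may choose a trivializing section $\tau$ of $\cM|_D$. Let $Y(T)$ be the set of isomorphism classes of triples $(\cL,s,s')$, where $\cL$ is a line bundle of degree $a+n$ on $C\times T$, and $s$, $s'$ are sections of $\cL$, $\cL\otimes\cM$ such that
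$$s|_D\text{ is fiberwise nonzero}\qquad\text{and}\qquad s'|_D=s|_D\otimes\tau .$$
Let $\cN$ be the restriction of $\cU_{a+n}\otimes\cM$ to $C\times W_a$. Then $\cN(-D)$ has degree $b>2g-2$, so Proposition \ref{rr} gives an exact sequence of vector bundles on $W_a$,
$$0\longrightarrow\pi_*(\cN(-D))\longrightarrow\pi_*\cN\overset{\rho}{\longrightarrow}\pi_*(\cN|_D)\longrightarrow 0,$$
whose first term has rank $b-g+1$. As before, $(\cL,s)$ amounts to a morphism $T\to W_a$, and $s'$ to a lift of this morphism to the total space of $\pi_*\cN$. Thus $Y$ is represented by the preimage under $\rho$ of the section $u_{a+n}|_D\otimes\tau$. The sequence splits Zariski-locally, so $Y\to W_a$ is a Zariski-locally trivial $\mathbb{A}^{b-g+1}$-bundle, and $[Y]=q_b[W_a]$.

The rule $(\cL,s,s')\mapsto(\cL\otimes\cM,s',s)$ identifies $Y$ with the functor defined from $(b,a,\cM^{-1},\tau^{-1})$ in place of $(a,b,\cM,\tau)$. Hence also $[Y]=q_a[W_b]$.
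\end{proof}

\section{The Recurrence}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n>0$ be the degree of an effective divisor on $C$; it is a multiple of $d$. For $a>2g-2$, the coefficient of $t^{a+n+d}$ in
$$P_n(t):=(1-t^n)(1-\LL^dt^d)Z_C(t)$$
is
$$\Delta=(x_{a+d+n}-x_{a+d})-\LL^d(x_{a+n}-x_a).$$
Note that $q_{m+d}=\LL^dq_m$. Lemma \ref{second} with $b=a+d$ therefore says that
$$q_a\Delta=0.$$
Lemma \ref{first}, applied to each of the four terms of $\Delta$, gives
$$(q_a-1)\Delta=\bigl((q_{a+d+n}-q_{a+d})-\LL^d(q_{a+n}-q_a)\bigr)x_a=0.$$
Subtracting, we find $\Delta=0$. So $P_n(t)$ is a polynomial of degree at most $2g-2+n+d$, with constant term $x_0=1$. This already proves that $Z_C(t)$ is rational.

It remains to replace $n$ by $d$. Let $P(t)=(1-t^d)(1-\LL^dt^d)Z_C(t)$, and take for $n$ a multiple of $d$ greater than $g$. By Riemann--Roch, both $n$ and $n+d$ are degrees of effective divisors, so $P=P_{n+d}-t^dP_n$ is a polynomial with constant term $1$. Finally, $P_n=(1+t^d+\cdots+t^{n-d})P$, and the first factor is monic of degree $n-d$. Hence $\deg P\leq 2g-2+2d$.
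\end{proof}

\begin{exam}
The conic $Q$ of Example \ref{conic} has $g=0$ and $d=2$, so the polynomial in Theorem \ref{main} has degree at most $2$. The effective divisors of degree $2$ on $Q$ are its intersections with lines, so $\Sym^2(Q)\simeq\PP^2$. We obtain
$$Z_Q(t)=\frac{1+[Q]\,t+\LL t^2}{(1-t^2)(1-\LL^2t^2)}.$$
\end{exam}

\end{document}
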